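\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\BL}{d_{\mathrm{BL}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

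\begin{document}

\title[Sharp functional Gaussian approximation]{Carr\'e du Champ Operators and Sharp Rates in Functional Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourguin and Campese bounded the bounded-Lipschitz distance between a Malliavin-differentiable process and a Gaussian process by a multiple of $\Delta^{\alpha/(3\alpha+2)}$, where $\Delta$ is the projective carr\'e du champ discrepancy and $\alpha$ is a regularity exponent. Under the same assumptions we prove a Wasserstein bound of order $\sqrt{\Delta\log(1/\Delta)}$, and we show that this order is optimal, logarithm included. We also construct couplings of partial sums by truncating the Malliavin--Stein matrix triangularly in the Haar basis. For the functional Breuer--Major theorem of Hermite order $p$ in the uniform norm, this replaces the rate $n^{-1/14+\eta}$ by the exact order $(\log n)^{p/2}/\sqrt n$, under weaker covariance conditions. For fractional Gaussian noise we obtain polynomial rates for all $H<1-1/(2p)$. Their exponent is optimal whenever $H\leq3/4$ or $p\leq3$.
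\end{abstract}
\maketitle

\section{Introduction}

In the Malliavin--Stein method of Nourdin and Peccati~\cite{NP09,NP12}, the distance from a centered vector $Y$ of Wiener functionals to a Gaussian vector is estimated through the random matrix
\begin{equation}\label{eq:matrix}
\Gamma_{ij}=\ip{DY_i}{-DL^{-1}Y_j}_{\mathfrak H}.
\end{equation}
If this matrix is close to the target covariance, then smooth test functions have nearly the same expectation under both laws. For stochastic processes one wants more, namely a bound for all functionals that are Lipschitz in the uniform norm. This norm is far from smooth, and the passage from smooth to Lipschitz functionals usually costs a large part of the rate.

Stein's method for processes originates with Barbour~\cite{Ba90}. A general smoothing theorem on Skorokhod space was proved by Barbour, Ross and Zheng~\cite{BRZ}. Wasserstein bounds in Donsker's theorem were obtained by Stein's method in~\cite{CD20}, and recently for $\phi$-mixing sequences in~\cite{CDD}. Our starting point is the work of Bourguin and Campese~\cite{BC}. For a random element $X$ of a Banach space $E$, they replace~\eqref{eq:matrix} by a random tensor $\Gamma_\pi(X,-L^{-1}X)\in E\widehat\otimes_\pi E$ and compare it with the covariance tensor $Q_Z$ of a Gaussian element $Z$ through
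\begin{equation*}
\Delta=\Delta(X,Z)=\E\norm{\Gamma_\pi(X,-L^{-1}X)-Q_Z}_\pi .
\end{equation*}
Their main theorem~\cite[Theorem~1.1]{BC} states that, on Skorokhod space with the uniform norm,
\begin{equation}\label{eq:BC}
\BL(X,Z)\leq\E\norm{X_\varepsilon-X}_\infty+\E\norm{Z_\varepsilon-Z}_\infty+C_{T,d}\,\varepsilon^{-2/3}\Delta^{1/3},
\end{equation}
where $x_\varepsilon$ is the moving average defined in~\eqref{eq:reg}. If the first two terms are $O(\varepsilon^\alpha)$, this gives the order $\Delta^{\alpha/(3\alpha+2)}$. They deduce the rate $n^{-1/14+\eta}$ in the functional Breuer--Major theorem, for whose qualitative forms we refer to~\cite{BM,NN,MPZ}.

A second line of work constructs couplings directly. For independent summands with exponential moments, Koml\'os, Major and Tusn\'ady~\cite{KMT} approximate the first $n$ partial sums by a Brownian motion with error $O(\log n)$. Chatterjee~\cite{Ch12} gave a proof for the simple random walk using Stein coefficients and induction, which was extended in~\cite{BG16}. Under dependence, the error $O(\log n)$ is known for bounded functionals of geometrically ergodic Markov chains~\cite{MR15}. The error $o(n^{1/r})$ is known for causal functions of independent variables whose dependence coefficients decay at a polynomial rate that increases with $r$~\cite{BLW}. Lototsky~\cite{Lo22} found the exact Wasserstein rate $\sqrt{\log n/n}$ for normalized sums of a Gauss--Markov sequence. Recent Wasserstein bounds for dynamical systems reach $n^{-1/4+\eta}$, see~\cite{FW}. None of these results covers nonlinear functions of a Gaussian sequence about which only covariance summability is known.

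\noindent\textbf{Main contributions.} Our first result is the sharp form of~\eqref{eq:BC}. Throughout, $\cD=D([0,T];\R^d)$ carries the supremum of the Euclidean norm, and $\W_r$ is the Wasserstein distance of order $r$.

\begin{theorem}[Sharp functional Gaussian comparison]\label{thm:main}
Let $X\in\mathbb D^{1,2}(\cD)$ be centered, let $Z$ be a centered Radon Gaussian element of $\cD$, and put $\Delta=\Delta(X,Z)$. For all $\varepsilon>0$ and $r\in[1,2]$,
\begin{equation}\label{eq:main}
\W_r(X,Z)\leq\norm{X_\varepsilon-X}_{L^r(\Omega;\cD)}+\norm{Z_\varepsilon-Z}_{L^r(\Omega;\cD)}+5\sqrt{\Delta\log(e+T/\varepsilon)} .
\end{equation}
In particular, if for some $M,\alpha>0$
\begin{equation}\label{eq:holder}
\max\left\{\E\norm{X_\varepsilon-X}_\infty,\E\norm{Z_\varepsilon-Z}_\infty\right\}\leq M\varepsilon^\alpha\qquad\text{for all }\varepsilon>0,
\end{equation}
then
\begin{equation}\label{eq:main2}
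\BL(X,Z)\leq\W_1(X,Z)\leq C_{T,M,\alpha}\sqrt{\Delta\log(e+1/\Delta)},
\end{equation}
where the right-hand side is read as zero if $\Delta=0$.
\end{theorem}

The exponent of $\Delta$ is thus $1/2$ whatever the regularity of the paths, whereas~\eqref{eq:BC} gives less than $1/7$ for Brownian regularity. The constants do not depend on $d$. Proposition~\ref{prop:sharp} shows that the order in~\eqref{eq:main2} is attained, even for $\BL$ and with a Brownian target. The proof avoids Gaussian smoothing. Instead, we insert a function with bounded second differences between two Kantorovich potentials, using Kry\v stof's version of Ilmanen's lemma~\cite{Kr18}. This step is a counterpart, for uniformly smooth seminorms, of the comparison between $\W_2$ and the Zolotarev distance proved by Rio~\cite{Ri09} on the line and by Bo\l botowski and Bouchitt\'e~\cite{BB} in Euclidean space.

Now let $F_n$ be the normalized polygonal partial-sum process of $H_p(G_j)$, where $p\geq2$ and $(G_j)$ is a stationary standard Gaussian sequence with covariance $\rho$ and positive limiting variance. Let $B$ be a Brownian motion. In~\cite[Section~6]{BC} it is shown that $\Delta(F_n,B)=O(\log n/\sqrt n)$ if $\rho\in\ell^1$ and $\sum_v\abs v\abs{\rho(v)}^p<\infty$. Theorem~\ref{thm:main} therefore improves $n^{-1/14+\eta}$ to $n^{-1/4}\log n$. To go further we use the matrix~\eqref{eq:matrix} itself and not only its projective distance from the covariance. Our second result, Theorem~\ref{thm:bm}, determines the exact order: if $\rho\in\ell^1$ and $\sum_v\abs v^{1/2}\abs{\rho(v)}^p<\infty$, then for every fixed $r\geq1$,
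\begin{equation}\label{eq:exact}
\BL(F_n,B)\asymp\W_r(F_n,B)\asymp\frac{(\log n)^{p/2}}{\sqrt n}\qquad(n\to\infty).
\end{equation}
This is the order familiar from strong approximation of independent summands with the same tails. Here no mixing condition or causal representation is assumed. The coupling comes from transport along the Gaussian interpolation, as in Ledoux, Nourdin and Peccati~\cite{LNP}. The new ingredient is to add an antisymmetric matrix to the discrepancy so that it becomes block triangular in the Haar basis.

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:smooth} proves a Wasserstein bound in general Banach spaces, from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:skor}, together with its optimality. The coupling of partial sums is built in Section~\ref{sec:haar}. Section~\ref{sec:bm} applies it to the Breuer--Major theorem and to fractional Gaussian noise.

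\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and probability metrics}
Banach spaces are real and random elements are Radon. We write $\abs\cdot$ for the Euclidean norm and $\norm U_q=(\E\abs U^q)^{1/q}$ for a random variable or vector $U$. The bracket $\ip\cdot\cdot$ denotes the Euclidean inner product of vectors and the Hilbert--Schmidt inner product of matrices.

For a continuous seminorm $\sn$ on a Banach space $E$ and $r\geq1$, let
\begin{equation*}
\W_r^{\sn}(X,Z)=\inf\norm{\sn(X'-Z')}_r,
\end{equation*}
the infimum being over all couplings $(X',Z')$ of the laws of $X$ and $Z$. The superscript is dropped when $\sn$ is the norm of $E$. The distance $\BL(X,Z)$ is the supremum of $\abs{\E f(X)-\E f(Z)}$ over all $1$-Lipschitz $f$ bounded by one, so that $\BL\leq\W_1\leq\W_r$.

We use two facts from optimal transport in finite dimensions. The first is Kantorovich duality~\cite[Theorem~5.10]{Vi09}:
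\begin{equation}\label{eq:dual}
\W_2^{\sn}(X,Z)^2=\sup\left(\E\varphi(X)-\E\psi(Z)\right),
\end{equation}
where $\varphi,\psi$ range over bounded continuous functions with $\varphi(x)-\psi(y)\leq\sn(x-y)^2$ for all $x,y$.

The second is the superposition principle~\cite[Theorem~8.2.1]{AGS}. Let $(\mu_t)_{t\in[0,t_0]}$ be a weakly continuous family of probability measures on $\R^N$ which solves $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$ in the sense of distributions, where $v$ is Borel and $\int_0^{t_0}\int\abs{v_t}^q\,d\mu_t\,dt<\infty$ for some $q>1$. Then there is a random absolutely continuous curve $\gamma$ such that $\gamma_t$ has law $\mu_t$ for every $t$ and, almost surely, $\dot\gamma_t=v_t(\gamma_t)$ for almost every $t$.

\subsection{The projective carr\'e du champ}
Let $W$ be an isonormal Gaussian process over a separable Hilbert space $\mathfrak H$. The operators $D$, $L^{-1}$, the multiple integrals $I_p$ and the contractions $\otimes_m$ are as in~\cite{NP12}. The projective norm of $u\in E\otimes E$ is the infimum of $\sum_j\norm{x_j}\norm{y_j}$ over all finite representations $u=\sum_jx_j\otimes y_j$, and $E\widehat\otimes_\pi E$ is the completion. For centered $Z$ we put $Q_Z=\E(Z\otimes Z)$.

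We need the following from~\cite[Sections~2 and~3]{BC}. The finite sums $X=\sum_jX_jx_j$ with $X_j\in\mathbb D^{1,2}(\R)$ and $x_j\in E$ are dense in the Malliavin--Sobolev space $\mathbb D^{1,2}(E)$, which embeds continuously in $L^2(\Omega;E)$. For such sums,
\begin{equation}\label{eq:gamma}
\Gamma_\pi(X,-L^{-1}X)=\sum_{i,j}\ip{DX_i}{-DL^{-1}X_j}_{\mathfrak H}\,x_i\otimes x_j .
\end{equation}
The map $X\mapsto\Gamma_\pi(X,-L^{-1}X)$ is continuous from $\mathbb D^{1,2}(E)$ to $L^1(\Omega;E\widehat\otimes_\pi E)$. Finally, if $X\in\mathbb D^{1,2}(E)$ is centered, $Z$ is centered Gaussian, and $f\in\mathcal C^2(E;\R)$ has bounded first and second derivatives, then
\begin{equation}\label{eq:smart}
\abs{\E f(X)-\E f(Z)}\leq\tfrac12\norm{f''}_\infty\Delta(X,Z).
\end{equation}
We use~\eqref{eq:smart} only when $E$ is finite-dimensional.

\subsection{Gaussian moment inequalities}
Let $q\geq2$ and let $G$ be a centered Gaussian vector. If $\Psi$ is a vector of polynomials of degree at most $m$, then
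\begin{equation}\label{eq:hyper}
\norm{\Psi(G)}_q\leq q^{m/2}\norm{\Psi(G)}_2 .
\end{equation}
The scalar case is hypercontractivity~\cite[Chapter~5]{Ja97}, and the vector case follows from Minkowski's inequality in $L^{q/2}$.

Suppose that the covariance matrix of $G$ has operator norm at most $K$. The Maurey--Pisier inequality~\cite[Theorem~2.2]{Pi86} gives, for real $\Phi\in\mathcal C^1$ of polynomial growth,
\begin{equation}\label{eq:MP}
\norm{\Phi(G)-\E\Phi(G)}_q\leq2\sqrt{Kq}\,\norm{\nabla\Phi(G)}_q .
\end{equation}
Taking $\Phi=(\delta+\abs\Psi^2)^{1/2}$ and letting $\delta\downarrow0$, we obtain for every polynomial map $\Psi$
\begin{equation}\label{eq:MPvec}
\norm{\Psi(G)}_q\leq\norm{\Psi(G)}_2+2\sqrt{Kq}\,\Big\lVert\sup_{\abs u\leq1}\abs{\nabla\ip u\Psi(G)}\Big\rVert_q .
\end{equation}

\section{Wasserstein bounds for uniformly smooth seminorms}\label{sec:smooth}

In this section we turn~\eqref{eq:smart} into a coupling estimate. For a function $f$ on a normed space, write
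\begin{equation*}
\delta_h^2f(x)=f(x+h)+f(x-h)-2f(x).
\end{equation*}
The following is a form of Ilmanen's insertion lemma, which was extended to normed spaces by Kry\v stof~\cite{Kr18}. We include the short envelope argument because the constant matters.

\begin{lemma}[Insertion]\label{lem:insert}
Let $f_1\leq f_2$ be bounded functions on a normed space, with $f_1$ lower semicontinuous. Suppose that $\delta_h^2f_1\geq-K\norm h^2$ and $\delta_h^2f_2\leq K\norm h^2$ for all $h$. Then there is a lower semicontinuous $g$ such that $f_1\leq g\leq f_2$ and $\abs{\delta_h^2g}\leq K\norm h^2$ for all $h$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the class of lower semicontinuous real functions $u\leq f_2$ such that
\begin{equation*}
2u(x)\leq u(x+k)+u(x-k)+K\norm k^2\qquad\text{for all }x,k.
\end{equation*}
It contains $f_1$ and is closed under pointwise suprema. Hence it has a largest element $g\geq f_1$, and $\delta_h^2g\geq-K\norm h^2$. Fix $h$ and put
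\begin{equation*}
u(x)=\tfrac12\left(g(x+h)+g(x-h)-K\norm h^2\right).
\end{equation*}
Lower semicontinuity and the inequality defining $\mathcal U$ are preserved by translations, averages and the addition of constants. Moreover, $g\leq f_2$ gives $u\leq f_2+\frac12(\delta_h^2f_2-K\norm h^2)\leq f_2$. Thus $u\in\mathcal U$, so $u\leq g$. This is the inequality $\delta_h^2g\leq K\norm h^2$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $E$ be a Banach space and let $\sn$ be a seminorm on $E$ such that, for some $S>0$,
\begin{equation}\label{eq:2smooth}
\sn(x+h)^2+\sn(x-h)^2\leq2\sn(x)^2+2S^2\norm h_E^2\qquad(x,h\in E).
\end{equation}
If $X\in\mathbb D^{1,2}(E)$ is centered and $Z$ is a centered Radon Gaussian element of $E$, then
\begin{equation*}
\W_2^{\sn}(X,Z)\leq2S\sqrt{\Delta(X,Z)} .
\end{equation*}
\end{theorem}

\begin{proof}
Taking $x=0$ in~\eqref{eq:2smooth} shows that $\sn\leq S\norm\cdot_E$, so $\sn$ is continuous.

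We first suppose that $E$ is finite-dimensional. Let $\varphi,\psi$ be admissible in~\eqref{eq:dual}. As in the Lasry--Lions regularization~\cite{LL}, put
\begin{equation*}
f_1(z)=\sup_x\left(\varphi(x)-2\sn(z-x)^2\right),\qquad f_2(z)=\inf_y\left(\psi(y)+2\sn(z-y)^2\right).
\end{equation*}
Since $\sn(x-y)^2\leq2\sn(z-x)^2+2\sn(z-y)^2$, we have $\varphi\leq f_1\leq f_2\leq\psi$. The function $f_1$ is lower semicontinuous. A lower bound on second differences passes to suprema, and an upper bound passes to infima. By~\eqref{eq:2smooth}, Lemma~\ref{lem:insert} therefore applies with $K=4S^2$. It yields a bounded Borel function $g$ with $\varphi\leq g\leq\psi$ and $\abs{\delta_h^2g}\leq K\norm h^2$.

Let $(\chi_j)$ be smooth probability densities whose supports shrink to the origin. Then $g_j=g*\chi_j$ is smooth with bounded derivatives, and it inherits the bound on second differences. Hence $|g_j''(x)(h,h)|\leq K\norm h^2$, and polarization gives $\lVert g_j''\rVert_\infty\leq2K$. By~\eqref{eq:smart},
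\begin{equation*}
\E(\varphi*\chi_j)(X)-\E(\psi*\chi_j)(Z)\leq\E g_j(X)-\E g_j(Z)\leq4S^2\Delta(X,Z).
\end{equation*}
Letting $j\to\infty$ and using~\eqref{eq:dual} proves the claim in this case.

Next let $E$ be arbitrary, let $X$ be a finite sum as in~\eqref{eq:gamma}, and let $Z$ have finite-dimensional support. Choose a finite-dimensional subspace $V_0$ containing this support and the vectors $x_j$. For $u\in V_0\otimes V_0$ and a subspace $V\supseteq V_0$, let $\norm u_{\pi,V}$ be the projective norm computed in $V\otimes V$. It decreases as $V$ grows. Since a finite representation of $u$ involves finitely many vectors, $\norm u_{\pi,E}$ is the infimum of $\norm u_{\pi,V}$ over finite-dimensional $V\supseteq V_0$. We can thus choose finite-dimensional spaces $V_0\subseteq V_1\subseteq\cdots$ such that $\norm u_{\pi,V_j}\downarrow\norm u_{\pi,E}$ on a countable dense subset of $V_0\otimes V_0$. All these norms are dominated by $\norm\cdot_{\pi,V_0}$, so the convergence holds for every $u\in V_0\otimes V_0$. We apply the first part in $V_j$ and conclude by dominated convergence.

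In general, take centered finite sums $X^{(j)}\to X$ in $\mathbb D^{1,2}(E)$. Let $Z^{(j)}$ be the partial sums of a Gaussian series for $Z$, which converge in $L^2(\Omega;E)$ (see~\cite[Chapter~3]{Bo98}). Then
\begin{equation*}
\norm{Q_{Z^{(j)}}-Q_Z}_\pi\leq\E\left[\lVert Z^{(j)}-Z\rVert\left(\lVert Z^{(j)}\rVert+\norm Z\right)\right]\to0 .
\end{equation*}
By continuity of the carr\'e du champ, $\Delta(X^{(j)},Z^{(j)})\to\Delta(X,Z)$. Also $\W_2^{\sn}(X^{(j)},Z^{(j)})\to\W_2^{\sn}(X,Z)$ by the triangle inequality, which completes the proof.
\end{proof}

\begin{remark}\label{rmk:Lq}
For $2\leq q<\infty$, the norm of any $L^q$ space satisfies
\begin{equation}\label{eq:BCL}
\norm{x+h}^2+\norm{x-h}^2\leq2\norm x^2+2(q-1)\norm h^2,
\end{equation}
see~\cite{BCL}. The same holds for $\R^d$-valued $L^q$ spaces. Indeed, if $\xi$ is a standard Gaussian vector in $\R^d$, then $x\mapsto\ip{x(\cdot)}{\xi}/\norm{\xi_1}_q$ embeds such a space isometrically in a scalar one. For $E=L^q$, Theorem~\ref{thm:smooth} thus gives $\W_2(X,Z)\leq2\sqrt{(q-1)\Delta}$ without any regularization. In Hilbert spaces, a bound of this order already follows from~\eqref{eq:smart} and~\cite{BB}.
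\end{remark}

\section{Sharp bounds on Skorokhod space via regularization}\label{sec:skor}

Extend each $x\in\cD$ to $\R$ by the value $x(0)$ to the left of $0$ and the value $x(T)$ to the right of $T$. The regularization used in~\cite{BRZ,BC} is
\begin{equation}\label{eq:reg}
x_\varepsilon(t)=\frac1{2\varepsilon}\int_{t-\varepsilon}^{t+\varepsilon}x(u)\,du,\qquad t\in[0,T].
\end{equation}
Its uniform norm is dominated by an $L^q$ norm of $x$, and $q$ need only be logarithmic in $T/\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=2\log(e+T/\varepsilon)\geq2$ and
\begin{equation*}
\sn(x)=\left(\frac1{2\varepsilon}\int_{-\varepsilon}^{T+\varepsilon}\abs{x(u)}^q\,du\right)^{1/q}.
\end{equation*}
By Jensen's inequality and the choice of $q$,
\begin{equation*}
\norm{x_\varepsilon}_\infty\leq\sn(x)\leq\left(1+\frac T{2\varepsilon}\right)^{1/q}\norm x_\infty\leq\sqrt e\,\norm x_\infty .
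\end{equation*}
In view of~\eqref{eq:BCL}, condition~\eqref{eq:2smooth} holds on $\cD$ with $S^2=eq$. Under any coupling,
\begin{equation*}
\norm{X-Z}_\infty\leq\norm{X-X_\varepsilon}_\infty+\norm{Z-Z_\varepsilon}_\infty+\sn(X-Z).
\end{equation*}
Taking $L^r$ norms and applying Theorem~\ref{thm:smooth} gives~\eqref{eq:main}, because $2\sqrt{2e}<5$. Under~\eqref{eq:holder}, the choice $r=1$, $\varepsilon=\Delta^{1/(2\alpha)}$ gives
\begin{equation*}
\W_1(X,Z)\leq2M\sqrt\Delta+5\sqrt{\Delta\log\left(e+T\Delta^{-1/(2\alpha)}\right)},
\end{equation*}
and~\eqref{eq:main2} follows. If $\Delta=0$, we let $\varepsilon\downarrow0$ in~\eqref{eq:main}.
\end{proof}

We next show that neither the exponent nor the logarithm in~\eqref{eq:main2} can be improved.

\begin{proposition}[Optimality]\label{prop:sharp}
Let $T=d=1$. Suppose either that $Z=B$ is a standard Brownian motion and $0<\alpha<1/2$, or that $Z=0$ and $0<\alpha\leq2$. Then there are $M,c>0$ and centered $X_m\in\mathbb D^{1,2}(\cD)$ satisfying~\eqref{eq:holder} such that $0<\Delta_m=\Delta(X_m,Z)\to0$ and, for all large $m$,
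\begin{equation*}
\BL(X_m,Z)\geq c\sqrt{\Delta_m\log(1/\Delta_m)} .
\end{equation*}
\end{proposition}

\begin{proof}
Let $\beta$ be a nonzero centered continuous Gaussian process on $\R$ that vanishes outside $(0,1)$, and let $\beta_1,\beta_2,\dots$ be independent copies. Put $R_m(t)=\sum_{j=1}^m\beta_j(mt-j+1)$. We use random signs, as in~\cite[Section~6]{BC}. If the $\epsilon_j$ are independent signs, independent of $\beta$, then $\sum_j\epsilon_j\beta(mt-j+1)$ has the same covariance tensor as $R_m$, and its uniform norm is $\norm\beta_\infty$. Hence
\begin{equation*}
\sup_t\E\beta(t)^2\leq\norm{Q_{R_m}}_\pi\leq\E\norm\beta_\infty^2,
\end{equation*}
where the lower bound comes from pairing with point evaluations. On the other hand, $\norm{R_m}_\infty$ dominates the maximum of $m$ independent centered Gaussian variables of a fixed positive variance. So $\norm{R_m}_\infty\geq c\sqrt{\log m}$ with probability at least $1/2$ for large $m$. In both cases below, $X_m$ is a finite sum in the first chaos, so~\eqref{eq:gamma} gives $\Delta_m=\norm{Q_{X_m}-Q_Z}_\pi$.

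For $Z=B$, let $\iota_m$ denote polygonal interpolation at the points $j/m$ and take $X_m=\iota_mB$. This is a conditional expectation of $B$. By Jensen's inequality its regularization error is at most that of $B$, which gives~\eqref{eq:holder}. The process $B-X_m$ is independent of $X_m$ and has the law of $m^{-1/2}R_m$, with $\beta$ a Brownian bridge. Thus $\Delta_m\asymp1/m$. The test function $x\mapsto\min\{1,\frac12\norm{x-\iota_mx}_\infty\}$ vanishes at $X_m$ and shows that $\BL(X_m,B)\geq c\sqrt{\log m/m}$.

For $Z=0$, let $\beta$ be a standard Gaussian multiple of a nonzero function in $\mathcal C_c^\infty((0,1))$, and take $X_m=m^{-3}R_m$. Both $\E\norm{X_m}_\infty$ and $\E\norm{X_m''}_\infty$ are bounded in $m$. By Taylor's formula the regularization error is at most $M\min\{1,\varepsilon^2\}\leq M\varepsilon^\alpha$. Here $\Delta_m\asymp m^{-6}$, and the test function $\min\{1,\norm x_\infty\}$ gives $\BL(X_m,0)\geq cm^{-3}\sqrt{\log m}$.
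\end{proof}

\section{Couplings of partial sums via triangular truncation}\label{sec:haar}

Let $Y=(Y_1,\dots,Y_N)$ be centered with components in $\mathbb D^{1,2}(\R)$, and let $\Gamma$ be the matrix~\eqref{eq:matrix}. Put
\begin{equation*}
\Theta=\tfrac12\left(\Gamma+\Gamma^{\mathsf T}\right)-\Id .
\end{equation*}
We fix $q\geq2$ and assume that the entries of $\Theta$ are in $L^q(\Omega)$. Let $\xi$ be a standard Gaussian vector in $\R^N$, independent of $W$.

The next estimate adapts the Wasserstein bounds in terms of Stein kernels from~\cite{LNP}. What matters here is that the seminorm and the antisymmetric part of $A$ are arbitrary.

\begin{proposition}\label{prop:flow}
Let $A$ be a $W$-measurable random matrix with entries in $L^q(\Omega)$ such that $A+A^{\mathsf T}=2\Theta$. For every seminorm $\sn$ on $\R^N$,
\begin{equation*}
\W_q^{\sn}(Y,\xi)\leq\norm{\sn(A\xi)}_q .
\end{equation*}
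\end{proposition}

\begin{proof}
For $t\in[0,\pi/2]$, let $\mu_t$ be the law of $U_t=Y\cos t+\xi\sin t$. Let $f\in\mathcal C_c^\infty(\R^N)$. Malliavin integration by parts for $Y$ and Gaussian integration by parts for $\xi$ give
\begin{align*}
\E\ip{\nabla f(U_t)}{Y}&=\cos t\;\E\ip{f''(U_t)}{\Gamma},\\
\E\ip{\nabla f(U_t)}{\xi}&=\sin t\;\E\ip{f''(U_t)}{\Id},\\
\E\ip{\nabla f(U_t)}{A\xi}&=\sin t\;\E\ip{f''(U_t)}{A}.
\end{align*}
The Hessian is symmetric, and $\Gamma-\Id$ and $A$ have the same symmetric part. Therefore
\begin{equation*}
\frac d{dt}\E f(U_t)=-\sin t\cos t\;\E\ip{f''(U_t)}{A}=-\cos t\;\E\ip{\nabla f(U_t)}{A\xi}.
\end{equation*}
So $(\mu_t)$ solves the continuity equation with $v_t(x)=-\cos t\;\E(A\xi\mid U_t=x)$. A jointly Borel version of $v$ is obtained by conditioning on $(t,U_t)$ in $[0,\pi/2]\times\Omega$. By Jensen's inequality, $\norm{\sn(v_t(U_t))}_q\leq\cos t\,\norm{\sn(A\xi)}_q$ for almost every $t$, and likewise for the Euclidean norm. The superposition principle now provides a curve $\gamma$ whose endpoints couple $Y$ and $\xi$. By Minkowski's inequality,
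\begin{equation*}
\norm{\sn(\gamma_{\pi/2}-\gamma_0)}_q\leq\int_0^{\pi/2}\norm{\sn(v_t(\gamma_t))}_q\,dt\leq\norm{\sn(A\xi)}_q.\qedhere
\end{equation*}
\end{proof}

We apply this to the partial-sum norm
\begin{equation*}
\norm y_\Sigma=\max_{1\leq k\leq N}\abs{\ip{s_k}y},\qquad s_k=\1_{\{1,\dots,k\}},
\end{equation*}
and write $\W_q^\Sigma$ for the corresponding distance. The choice $A=\Theta$ is of no use, since for independent identically distributed summands $\norm{\Theta\xi}_\Sigma$ is typically of order $\sqrt N$. We shall instead assign each interaction between two Haar scales entirely to the finer one. The dyadic decomposition itself goes back to~\cite{KMT}; see~\cite{BK} for a recent use of Haar coordinates under dependence.

Let $N=2^J$. For $0\leq l\leq J$, partition $\{1,\dots,N\}$ into consecutive blocks of length $2^l$. Let $P_l$ be the orthogonal projection that averages over these blocks, and let $I_{k,l}$ be the block containing $k$. Put $P_{J+1}=0$ and $I_{k,J+1}=\{1,\dots,N\}$. The projections
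\begin{equation*}
\Pi_l=P_l-P_{l+1},\qquad0\leq l\leq J,
\end{equation*}
are mutually orthogonal and sum to the identity. With $I$ running over the blocks of length $2^l$,
\begin{equation}\label{eq:proj}
\abs{\Pi_ly}^2\leq\abs{P_ly}^2=2^{-l}\sum_I\ip{\1_I}y^2\leq2^{-l}\norm y_{\ell^1}^2 .
\end{equation}
Fix a base level $b\in\{0,\dots,J+1\}$. For $b\leq l\leq J$ and a matrix $M$, define
\begin{equation*}
w_{k,l}=(2P_b-P_l-P_{l+1})s_k,\qquad\Lambda_k(M)=\sum_{l=b}^J\Pi_lMw_{k,l}.
\end{equation*}
In particular $\Lambda_k=0$ if $b=J+1$. Vectors in $\R^N$ are extended by zero to $\Z$ when convenient. On $\{1,\dots,N\}$, each $P_ls_k$ is nonincreasing, takes values in $[0,1]$, and agrees with $s_k$ outside $I_{k,l}$. Hence, with the first two inequalities understood coordinatewise,
\begin{equation}\label{eq:w}
\abs{s_k-P_bs_k}\leq\1_{I_{k,b}},\qquad\abs{w_{k,l}}\leq2\cdot\1_{I_{k,l+1}},\qquad\sum_{i\in\Z}\abs{w_{k,l}(i+1)-w_{k,l}(i)}\leq8 .
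\end{equation}

\begin{theorem}[Coupling of partial sums]\label{thm:haar}
If $q\geq\max\{2,\log N\}$ and $0\leq b\leq J+1$, then
\begin{equation*}
\W_q^\Sigma(Y,\xi)\leq e\left(\max_k\norm{\ip{s_k-P_bs_k}Y}_q+\sqrt{q2^b}+\sqrt q\,\max_k\norm{\Lambda_k(\Theta)}_q\right).
\end{equation*}
\end{theorem}

\begin{proof}
Take
\begin{equation*}
A=\sum_{j=0}^J(P_j-P_{j+1})\,\Theta\,(P_j+P_{j+1}).
\end{equation*}
The mixed terms cancel in $A+A^{\mathsf T}$, so that
\begin{equation*}
A+A^{\mathsf T}=2\sum_{j=0}^J\left(P_j\Theta P_j-P_{j+1}\Theta P_{j+1}\right)=2\Theta .
\end{equation*}
Since $P_j+P_{j+1}=\Pi_j+2\sum_{l>j}\Pi_l$ and $P_b=\sum_{j\geq b}\Pi_j$, we also have
\begin{equation*}
A^{\mathsf T}P_bs_k=\sum_{j=b}^J(P_j+P_{j+1})\Theta\Pi_js_k=\sum_{l=b}^J\Pi_l\Theta\Big(\Pi_l+2\sum_{b\leq j<l}\Pi_j\Big)s_k=\Lambda_k(\Theta).
\end{equation*}
Proposition~\ref{prop:flow} with $\sn(y)=\norm{P_by}_\Sigma$ and the triangle inequality now give
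\begin{equation*}
\W_q^\Sigma(Y,\xi)\leq\Big\lVert\max_k\abs{\ip{s_k-P_bs_k}Y}\Big\rVert_q+\Big\lVert\max_k\abs{\ip{s_k-P_bs_k}\xi}\Big\rVert_q+\Big\lVert\max_k\abs{\ip{\Lambda_k(\Theta)}\xi}\Big\rVert_q .
\end{equation*}
Moving a maximum outside the $L^q$ norm costs a factor of at most $N^{1/q}\leq e$. It remains to use $\norm{\ip x\xi}_q\leq\sqrt q\abs x$, together with~\eqref{eq:w} in the second term and conditionally on $W$ in the third.
\end{proof}

\section{Optimal rates in the functional Breuer--Major theorem}\label{sec:bm}

Let $(G_j)_{j\in\Z}$ be a stationary Gaussian sequence with mean zero, variance one and covariance $\rho(v)=\E(G_0G_v)$. Let $H_p$ be the monic Hermite polynomial of degree $p\geq2$. We assume throughout that
\begin{equation}\label{eq:standing}
\rho\in\ell^p(\Z)\qquad\text{and}\qquad\sigma^2=p!\sum_{v\in\Z}\rho(v)^p>0 .
\end{equation}
Put
\begin{equation*}
S_n(t)=\frac1{\sigma\sqrt n}\sum_{j=1}^{\lfloor nt\rfloor}H_p(G_j),\qquad t\in[0,1],
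\end{equation*}
and let $F_n$ be the polygonal interpolation of $S_n$ at the points $j/n$. Distances to the standard Brownian motion $B$ refer to the uniform norm. With $\rho_n(v)=\abs{\rho(v)}\1_{\{\abs v<2n\}}$, and with powers taken pointwise, define
\begin{equation*}
\kappa_n=\max_{1\leq m\leq p-1}\norm{\rho_n^m*\rho_n^{p-m}}_{\ell^2},\qquad\tau_n=\sum_{v\in\Z}\abs{\rho(v)}^p\min\{\abs v,n\}^{1/2}.
\end{equation*}
Note that $\kappa_n\geq1$. In this section, $C$ and $c$ denote positive constants depending only on $p$ and $\rho$.

\begin{theorem}[Sharp functional Breuer--Major theorem]\label{thm:bm}
Assume~\eqref{eq:standing}. Let $n\geq2$, $r\geq1$ and $q=r+\log(2n)$. The following statements hold for $F_n$, and also with $S_n$ in its place.
\begin{enumerate}[(i)]
\item $\W_r(F_n,B)\leq Cn^{-1/2}\left(q^p\kappa_n+q^{1/2}\tau_n\right)$.
\item If $\rho\in\ell^1(\Z)$, then $\W_r(F_n,B)\leq Cn^{-1/2}\left(q^{p/2}+q^{1/2}\tau_n\right)$.
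\item $\BL(F_n,B)\geq cn^{-1/2}(\log n)^{p/2}$ for all sufficiently large $n$.
\end{enumerate}
In particular, \eqref{eq:exact} holds if $\rho\in\ell^1(\Z)$ and $\sum_v\abs v^{1/2}\abs{\rho(v)}^p<\infty$.
\end{theorem}

\begin{remark}
The last two conditions are implied by those of~\cite[Theorem~6.1]{BC}, where the weight is $\abs v$ and the rate is $n^{-1/14+\eta}$. Under them, part (ii) with $r=1+\log n$ and Markov's inequality give a coupling for which $\norm{F_n-B}_\infty\leq C(\log n)^{p/2}/\sqrt n$ with probability at least $1-1/n$. So the L\'evy--Prokhorov distance, which is at least $\BL/3$, has the same exact order.
\end{remark}

We shall apply Theorem~\ref{thm:haar} with $N=2^J\in[n,2n)$ and $Y_i=H_p(G_i)/\sigma$. Note that $q\geq\max\{2,\log N\}$ and $J+1\leq Cq$. We may assume that $G_i=W(e_i)$, where $\ip{e_i}{e_j}_{\mathfrak H}=\rho(i-j)$. Then
\begin{equation}\label{eq:bmgamma}
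\Gamma_{ij}=\frac p{\sigma^2}\rho(i-j)H_{p-1}(G_i)H_{p-1}(G_j).
\end{equation}
Write $\Theta=\Theta_0+\Theta_1$, where $\Theta_0=\E\Gamma-\Id$ and $\Theta_1=\Gamma-\E\Gamma$. The next three lemmas treat the mean, the variance and the higher moments of $\Lambda_k(\Theta)$. Their constants are uniform in $k$ and $b$.

\begin{lemma}[Covariance estimate]\label{lem:mean}
We have $\abs{\Lambda_k(\Theta_0)}\leq C\tau_n$.
\end{lemma}

\begin{proof}
We have $\E\Gamma_{ij}=p!\,\sigma^{-2}\rho(i-j)^p$ and $p!\,\sigma^{-2}\sum_v\rho(v)^p=1$. Hence, for $w=w_{k,l}$ and $1\leq i\leq N$,
\begin{equation*}
(\Theta_0w)(i)=\frac{p!}{\sigma^2}\sum_{v\in\Z}\rho(v)^p\left(w(i-v)-w(i)\right).
\end{equation*}
By~\eqref{eq:w}, $\norm{w(\cdot-v)-w}_{\ell^1}\leq8\min\{\abs v,2^l\}$. Thus~\eqref{eq:proj} gives
\begin{equation*}
\abs{\Lambda_k(\Theta_0)}\leq C\sum_{v\in\Z}\abs{\rho(v)}^p\sum_{l=0}^J2^{-l/2}\min\{\abs v,2^l\}.
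\end{equation*}
The inner sum splits at $2^l=\abs v$ into two geometric sums, and is at most $C\min\{\abs v,N\}^{1/2}$.
\end{proof}

\begin{lemma}[Contraction estimate]\label{lem:var}
We have $\norm{\Lambda_k(\Theta_1)}_2\leq C\sqrt q\,\kappa_n$.
\end{lemma}

\begin{proof}
For $x\in\R^N$ put $f_x=\sum_ix_ie_i^{\otimes p}$, so that $\ip xY=I_p(f_x)/\sigma$. The product formula~\cite[Theorem~2.7.10]{NP12} gives
\begin{equation*}
\ip x{\Theta_1y}=\frac p{\sigma^2}\sum_{m=1}^{p-1}(m-1)!\binom{p-1}{m-1}^2I_{2p-2m}\left(f_x\widetilde\otimes_mf_y\right).
\end{equation*}
Hence $\E\ip x{\Theta_1y}^2\leq C\sum_{m=1}^{p-1}\norm{f_x\otimes_mf_y}^2$, and
\begin{equation*}
\norm{f_x\otimes_mf_y}^2\leq\sum_{i,i',j,j'}\abs{x_ix_{i'}y_jy_{j'}}\,\rho_n^m(i-j)\,\rho_n^{p-m}(i-i')\,\rho_n^m(i'-j')\,\rho_n^{p-m}(j-j').
\end{equation*}
Take $y=w_{k,l}$ and $x=\1_I$, and sum over all blocks $I$ of length $2^l$. Each pair $(i,i')$ occurs at most once, and $\abs{y_jy_{j'}}\leq4\cdot\1_{I_{k,l+1}}(j)$. Let $i,i',j'$ range over all of $\Z$. The sums over $i$ and over $j'$ then each equal $(\rho_n^m*\rho_n^{p-m})(i'-j)$. Summing over $i'$ and then over $j\in I_{k,l+1}$, we obtain
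\begin{equation*}
\sum_I\E\ip{\1_I}{\Theta_1w_{k,l}}^2\leq C2^l\kappa_n^2 .
\end{equation*}
By~\eqref{eq:proj}, $\E\abs{\Pi_l\Theta_1w_{k,l}}^2\leq C\kappa_n^2$. The summands of $\Lambda_k(\Theta_1)$ are orthogonal vectors, and there are at most $J+1\leq Cq$ of them.
\end{proof}

These two lemmas suffice for part (i). For the exact power of the logarithm we replace hypercontractivity by a gradient estimate.

\begin{lemma}[Moment estimate]\label{lem:mom}
If $\rho\in\ell^1(\Z)$, then
\begin{align}
\norm{\ip{s_k-P_bs_k}Y}_q&\leq C\left(\sqrt{q2^b}+q^{p/2}\right),\label{eq:mom1}\\
\norm{\Lambda_k(\Theta_1)}_q&\leq C\left(\sqrt q+q^{p-1}2^{-b/2}\right).\label{eq:mom2}
\end{align}
\end{lemma}

\begin{proof}
The covariance matrix of any finite family of the $G_i$ has operator norm at most $\norm\rho_{\ell^1}$, so~\eqref{eq:MP} and~\eqref{eq:MPvec} apply with $K=\norm\rho_{\ell^1}$. For a nonempty finite set $I\subset\Z$ and an integer $1\leq\nu\leq2p$, put
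\begin{equation*}
\zeta_\nu(I)=\Big(\sum_{i\in I}\left(1+G_i^{2\nu}\right)\Big)^{1/2}.
\end{equation*}
The variable $\zeta_\nu(I)^{1/\nu}$ is a smooth $1$-Lipschitz function of $(G_i)_{i\in I}$, because the $\ell^{2\nu}$ norm is dominated by the Euclidean norm. Its mean is at most $C(\#I)^{1/(2\nu)}$ by Jensen's inequality. Applying~\eqref{eq:MP} with exponent $q\nu$ and raising the result to the power $\nu$, we get
\begin{equation}\label{eq:zeta}
\norm{\zeta_\nu(I)}_q\leq C\left((\#I)^{1/2}+q^{\nu/2}\right).
\end{equation}

By~\eqref{eq:w}, $\ip{s_k-P_bs_k}Y=\sigma^{-1}\sum_{i\in I_{k,b}}a_iH_p(G_i)$ with $\abs{a_i}\leq1$. This variable is centered, and its gradient with respect to $G$ has norm at most $C\zeta_{p-1}(I_{k,b})$. So~\eqref{eq:mom1} follows from~\eqref{eq:MP} and~\eqref{eq:zeta}.

For~\eqref{eq:mom2} we may assume $b\leq J$. Write $\Lambda_k(\Theta_1)=\Psi(G_1,\dots,G_N)$, where $\Psi$ is the polynomial map given by~\eqref{eq:bmgamma}. Fix $u\in\R^N$ with $\abs u\leq1$ and put $t_l=\abs{\Pi_lu}$, so that $\sum_lt_l^2\leq1$. With $h=H_{p-1}$, and up to an additive constant,
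\begin{equation*}
\ip u{\Psi(x)}=\frac p{\sigma^2}\sum_{v\in\Z}\rho(v)\Phi_v(x),\qquad\Phi_v(x)=\sum_ia_v(i)h(x_i)h(x_{i+v}),
\end{equation*}
where $a_v(i)=\sum_{l=b}^J(\Pi_lu)(i+v)\,w_{k,l}(i)$ vanishes unless $1\leq i,i+v\leq N$. The vector $\Pi_lu$ is constant on blocks of length $2^l$, so its entries are at most $2^{-l/2}t_l$ in absolute value. By~\eqref{eq:w},
\begin{equation}\label{eq:av}
\abs{a_v(i)}\leq2\sum_{l=b}^J2^{-l/2}t_l\1_{I_{k,l+1}}(i).
\end{equation}
The gradient of $\Phi_v$ is a sum of two vectors. One has the entry $a_v(i)h'(x_i)h(x_{i+v})$ in position $i$, and the other has the entry $a_v(i)h(x_i)h'(x_{i+v})$ in position $i+v$. These polynomials have degree at most $\nu=2p-3\geq1$. Therefore
\begin{equation*}
\abs{\nabla\Phi_v(G)}^2\leq C\sum_ia_v(i)^2\left(2+G_i^{2\nu}+G_{i+v}^{2\nu}\right).
\end{equation*}
Introduce the following random variable, which does not depend on $u$:
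\begin{equation*}
M_v=\max_{b\leq l\leq J}2^{-l/2}\left(\zeta_\nu(I_{k,l+1})+\zeta_\nu(I_{k,l+1}+v)\right).
\end{equation*}
We insert~\eqref{eq:av} and expand the square. Since the sets $I_{k,l+1}$ increase with $l$,
\begin{equation*}
\abs{\nabla\Phi_v(G)}^2\leq C\sum_{l,l'=b}^Jt_lt_{l'}2^{-(l+l')/2}\,2^{\min\{l,l'\}}M_v^2=CM_v^2\sum_{l,l'=b}^Jt_lt_{l'}2^{-\abs{l-l'}/2}\leq CM_v^2 .
\end{equation*}
The last step uses $2t_lt_{l'}\leq t_l^2+t_{l'}^2$. It follows that
\begin{equation*}
\sup_{\abs u\leq1}\abs{\nabla\ip u\Psi(G)}\leq C\sum_{v\in\Z}\abs{\rho(v)}M_v .
\end{equation*}
As $(J+1)^{1/q}\leq N^{1/q}\leq e$, inequality~\eqref{eq:zeta} gives $\norm{M_v}_q\leq C(1+q^{p-3/2}2^{-b/2})$, uniformly in $v$. Moreover $\kappa_n\leq\norm\rho_{\ell^1}^2$, so Lemma~\ref{lem:var} gives $\norm{\Psi(G)}_2\leq C\sqrt q$. Now~\eqref{eq:mom2} follows from~\eqref{eq:MPvec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bm}]
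Map $y\in\R^N$ to the polygonal path with values $n^{-1/2}\sum_{i\leq j}y_i$ at the points $j/n$, $0\leq j\leq n$. This map has norm at most $n^{-1/2}$ from $\norm\cdot_\Sigma$ to $\norm\cdot_\infty$. It sends $Y$ to $F_n$, and $\xi$ to a copy of the polygonal interpolation $\iota_nB$. The process $B-\iota_nB$ consists of $n$ Brownian bridges multiplied by $n^{-1/2}$. The supremum of a bridge has Gaussian tails and $n^{1/q}\leq e$, so $\norm{B-\iota_nB}_\infty$ has $L^q$ norm at most $C\sqrt{q/n}$. Since $\W_r\leq\W_q$, Theorem~\ref{thm:haar} and Lemma~\ref{lem:mean} yield
\begin{equation}\label{eq:master}
\sqrt n\,\W_r(F_n,B)\leq C\left(\max_k\norm{\ip{s_k-P_bs_k}Y}_q+\sqrt{q2^b}+\sqrt q\,\tau_n+\sqrt q\,\max_k\norm{\Lambda_k(\Theta_1)}_q\right).
\end{equation}

For (i), take $b=0$, so that the first term vanishes. The coordinates of $\Lambda_k(\Theta_1)$ are polynomials of degree at most $2p-2$. By~\eqref{eq:hyper} and Lemma~\ref{lem:var}, $\norm{\Lambda_k(\Theta_1)}_q\leq Cq^{p-1/2}\kappa_n$, and (i) follows.

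For (ii), take $b=\min\{J+1,\lceil(p-1)\log_2q\rceil\}$. Then $2^b\leq2q^{p-1}$, so by~\eqref{eq:mom1} the first two terms in~\eqref{eq:master} are at most $Cq^{p/2}$. If $b=J+1$, the last term vanishes. Otherwise $2^b\geq q^{p-1}$, and by~\eqref{eq:mom2} it is at most $C(q+q^{p/2})\leq Cq^{p/2}$.

Both bounds carry over to $S_n$. Indeed, $\norm{S_n-F_n}_\infty\leq n^{-1/2}\max_{j\leq n}\abs{Y_j}$, and by~\eqref{eq:hyper} this has $L^q$ norm at most $Cq^{p/2}/\sqrt n$.

For (iii), consider the bounded $1$-Lipschitz function
\begin{equation*}
f(x)=\min\Big\{1,\ \frac12\max_{1\leq j\leq n}\abs{x(j/n)-x((j-1)/n)}\Big\}.
\end{equation*}
We have $\E f(B)\leq C\sqrt{\log n/n}$. Since $\rho(v)\to0$, there is $v_0$ such that $G_{v_0},G_{2v_0},\dots$ have pairwise correlations at most $1/2$. Sudakov's minoration gives $\E\max_{j\leq n}G_j\geq2c\sqrt{\log n}$ for large $n$. By the Gaussian Poincar\'e inequality this maximum has variance at most one, so it exceeds $c\sqrt{\log n}$ with probability tending to one. As $H_p(x)\sim x^p$ at infinity, it follows that
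\begin{equation*}
\E f(F_n)=\E f(S_n)\geq c'\,n^{-1/2}(\log n)^{p/2}
\end{equation*}
for some $c'>0$ and all large $n$. Because $p\geq2$, the term $\E f(B)$ is of smaller order, which proves (iii).
\end{proof}

Part (i) also applies to covariances that are not summable.

\begin{corollary}[Fractional Gaussian noise]\label{cor:fgn}
Let $(G_j)$ be fractional Gaussian noise with Hurst index $0<H<1-1/(2p)$, and assume $\sigma>0$. If $H\leq1/2$, then~\eqref{eq:exact} holds. In general, put
\begin{equation*}
a=2-2H\qquad\text{and}\qquad\theta=\min\left\{\tfrac12,\ a,\ pa-1\right\}.
\end{equation*}
Then $\W_r(F_n,B)=O(n^{-\theta+\eta})$ for all $r\geq1$ and $\eta>0$. Unless $1/(p-1)<a<1/2$, both $\BL(F_n,B)$ and $\W_r(F_n,B)$ are of the form $n^{-\theta+o(1)}$.
\end{corollary}

\begin{proof}
We have $\abs{\rho(v)}\leq C(1+\abs v)^{-a}$ and $pa>1$. For $H<1/2$ we have $a>1$, and for $H=1/2$ the sequence is independent. So the first claim follows from Theorem~\ref{thm:bm}.

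In general, direct summation gives $\tau_n\leq n^{(3/2-pa)_++o(1)}$. To bound $\kappa_n$ we use Young's inequality, as is customary for scalar cumulant estimates (see~\cite{BBNP}). By symmetry we may assume $m\leq p/2$, so that $(p-m)a>1/2$. Put $y=\min\{1,(p-m)a\}$ and $x=3/2-y$. Both lie in $[1/2,1]$, and
\begin{equation*}
\norm{\rho_n^m*\rho_n^{p-m}}_{\ell^2}\leq\norm{\rho_n^m}_{\ell^{1/x}}\norm{\rho_n^{p-m}}_{\ell^{1/y}}\leq n^{(x-ma)_++o(1)} .
\end{equation*}
Here $x-ma=\max\{1/2-ma,\,3/2-pa\}\leq1/2-\theta$. Thus $\kappa_n+\tau_n\leq n^{1/2-\theta+o(1)}$, and Theorem~\ref{thm:bm}(i) gives the upper bound.

Outside the excluded range, either $\theta=1/2$ or $\theta=pa-1<1/2$. In the first case the lower bound is Theorem~\ref{thm:bm}(iii). In the second case $H>1/2$, so $\rho(v)\geq c(1+\abs v)^{-a}$ and
\begin{equation*}
1-\E F_n(1)^2=\frac{p!}{\sigma^2}\sum_{v\in\Z}\rho(v)^p\min\left\{1,\frac{\abs v}n\right\}\geq cn^{1-pa}.
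\end{equation*}
For $R=\log n\geq2$, the function $x\mapsto R^{-2}\min\{x(1)^2,R^2\}$ is $1$-Lipschitz and bounded by one. Hence
\begin{equation*}
R^2\,\BL(F_n,B)\geq1-\E F_n(1)^2-\E\left(B(1)^2\1_{\{\abs{B(1)}>R\}}\right).
\end{equation*}
The last expectation decays faster than any power of $n$, so $\BL(F_n,B)\geq cn^{-\theta}(\log n)^{-2}$ for large $n$.
\end{proof}

\begin{remark}
For $1/2<H<3/4$, the exponent obtained in~\cite[Section~6]{BC} is $(3/2-2H)/7$. In that range the optimal exponent is $\theta=\min\{1/2,\,3-4H\}$ for $p=2$, and $\theta=1/2$ for $p\geq3$. The range excluded in Corollary~\ref{cor:fgn} is $3/4<H<1-1/(2p-2)$, which is empty for $p\leq3$. There we have proved the upper bound $O(n^{2H-2+\eta})$, but we do not know whether it is optimal.
\end{remark}

\end{document}
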